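\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claimm}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ur}{\mathbf{U}}
\newcommand{\m}[1]{\mathbf{#1}}

\title{Indivisibility of Urysohn spaces with infinitely many distances.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E02. Secondary: 05C55, 05D10, 51F99}
\keywords{Ramsey theory, Metric geometry, Urysohn metric space, Indivisibility}

\begin{document}

\begin{abstract}
We solve the indivisibility problem for the complete Urysohn spaces whose distance set is closed: such a space is indivisible exactly when it has finitely many spheres up to isometry. This extends Sauer's theorem on finite distance sets. We also give an obstruction to indivisibility which applies to all countable distance sets, and we show by an example that the criterion can fail when the distance set is not closed.
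\end{abstract}

\maketitle

\section{Introduction.}

This article deals with partitions of the Urysohn metric spaces that have infinitely many distances. Let $S$ be a nonempty countable set of positive reals. An \emph{$S$-space} is a metric space whose nonzero distances lie in $S$. The \emph{Urysohn space} $\Ur_S$ is the countable $S$-space which contains a copy of each countable $S$-space and is \emph{ultrahomogeneous}, meaning that its finite partial isometries extend to surjective isometries. (Copies and embeddings are always isometric.) It is unique when it exists, and the sets $S$ for which it exists are described in \cite{DLPS}. We call these sets \emph{admissible}. A metric space is \emph{indivisible} if, however it is split into two parts, one part contains a copy of the whole space. Otherwise it is \emph{divisible}.

Which spaces $\Ur_S$ are indivisible? The problem goes back to Delhomm\'e, Laflamme, Pouzet and Sauer \cite{DLPS}. Answering a question of Hjorth, they proved that $\Ur_S$ is divisible when $S$ is dense in some interval $(0,\varepsilon)$, and they showed the same for unbounded $S$. The ultrametric case was settled in \cite{DLPS2} and \cite{NVT}. On the positive side, Nguyen Van Th\'e and Sauer \cite{NS09} treated $S=\{1,\ldots,p\}$, which gave the oscillation stability of the Urysohn sphere. Their result was then extended as follows.

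\begin{thm*}[Sauer \cite{Sa12}]
If $S$ is finite and admissible, then $\Ur_S$ is indivisible.
\end{thm*}

Later work has dealt with colorings of tuples when $S$ is finite \cite{H, BCHKNV}, and with approximate versions of indivisibility \cite{Sa13b, BRHK}. For an infinite set $S$ bounded away from $0$ and from infinity, little seems to be known beyond the elementary case $S\subset[a,2a]$, where the triangle inequality is vacuous. In particular, to our knowledge, no such set was known to produce a divisible space.

The answer depends on the spheres of $\Ur_S$. For $r\in S$, set
\[ D(r)=S\cap(0,2r].\]
A sphere of radius $r$ in $\Ur_S$ is a copy of $\Ur_{D(r)}$. So the spheres of radii $r$ and $r'$ are isometric iff $D(r)=D(r')$. Our main result is:

\begin{thm}\label{thm:main}
Let $S$ be an admissible compact subset of $(0,+\infty)$. The following are equivalent.
\begin{enumerate}[(i)]
\item The space $\Ur_S$ is indivisible.
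\item The space $\Ur_S$ has finitely many spheres up to isometry.
\item There is no $\lambda>0$ such that $\lambda$ and $2\lambda$ are both limits of strictly increasing sequences from $S$, or both limits of strictly decreasing sequences from $S$.
\end{enumerate}
\end{thm}

For instance, every countable compact $S$ with $\{1,2,3\}\subset S\subset[1,3]$ is admissible. Adding to $\{1,2,3\}$ the sequence $(1+1/n)_{n\geq1}$ gives an indivisible space, and so does adding $(2+1/n)_{n\geq 1}$. Adding both gives a divisible one.

Following \cite{Sa13a}, call a metric space a \emph{complete Urysohn space} if it is complete, separable and ultrahomogeneous, and contains a copy of every finite metric space whose distances occur in it.

\begin{cor*}
A complete Urysohn space whose set of distances is closed in $\R$ is indivisible iff it has finitely many spheres up to isometry.
\end{cor*}

The negative half of Theorem \ref{thm:main} holds in a stronger form, with no topological assumption. Say that a metric space is \emph{infinitely divisible} if it has a partition into infinitely many parts, each of which meets every copy of the space.

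\begin{thm}\label{thm:neg}
Let $S$ be admissible. Assume that for some $t\in S$ there are infinitely many sets $D(r)$ with $r\in S$, $r\geq t$. Then $\Ur_S$ is infinitely divisible.
\end{thm}

This contains the two results of \cite{DLPS} quoted above. It also shows that $\Ur_{\Q\cap[a,b]}$ is divisible for all positive rationals $a,b$ with $b>2a$. Our last result shows that compactness cannot be removed from Theorem \ref{thm:main}.

\begin{thm}\label{thm:ex}
The sets
\[ \{1,8,9\}\cup(\Q\cap[4,5]) \quad \textrm{and} \quad \{1,8,9\}\cup(\Q\cap(4,5)) \]
are admissible, and both Urysohn spaces have exactly three spheres up to isometry. The first space is indivisible. The second is infinitely divisible.
\end{thm}

We do not obtain a criterion for all admissible sets. The cases left open are among those where $S$ is not closed, or where $0$ is a limit point of $S$ (so that $\Ur_S$ is not complete).

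One step in the positive half of Theorem \ref{thm:main} resembles an idea from the proof by Nguyen Van Th\'e and Sauer that $\Ur_{\N}$ is weakly indivisible \cite{NS10}. Before a point of the desired copy is placed, a whole ball around it is brought under control. This is done by prescribing, through an amalgamation, the distances from the ball to auxiliary points outside the copy (Lemma 3 of \cite{NS10}). In \cite{NS10}, the ball splits into finitely many orbits over the points already placed, and these are treated one after the other. When $S$ has a limit point there may be infinitely many orbits. We show instead that each point of the ball can choose its own distances to the auxiliary points within a small set, independently of all the other points. An exchange of quantifiers then reduces the problem to the Carlson--Simpson theorem over a finite alphabet. The use of that theorem for metric spaces is due to Hubi\v{c}ka \cite{H}, and the graph of words that we use is essentially the one of \cite{BCHKNV}.

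Section \ref{section:main} contains the proofs of Theorem \ref{thm:main} and of its corollary, assuming Theorem \ref{thm:neg}. The latter is proved in Section \ref{section:neg}, and Theorem \ref{thm:ex} in Section \ref{section:ex}. Below, $\N=\{0,1,\ldots\}$, and $U$ and $d$ denote the underlying set and the metric of $\Ur_S$. We often use the \emph{extension property}: if $\m{Y}$ is a copy of $\Ur_S$, then any finite $S$-space containing a given finite subspace $\m{F}$ of $\m{Y}$ embeds in $\m{Y}$ by a map which fixes $\m{F}$ pointwise.

\section{Proof of Theorem \ref{thm:main}}\label{section:main}

Most of this section concerns the implication from (ii) to (i). We prove it under weaker hypotheses, which will be needed in Section \ref{section:ex}.

\begin{thm}\label{thm:pos}
Let $S$ be admissible, and assume that:
\begin{enumerate}[(a)]
\item for all $a,b\in S$, the set $S\cap(0,a+b]$ has a largest element $a\oplus b$,
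\item the infimum of every nonempty subset of $\{a\oplus b: a,b\in S\}$ belongs to $S$,
\item the map $r\mapsto D(r)$ has finitely many fibers in $S$, and each of them has a least element.
\end{enumerate}
Then $\Ur_S$ is indivisible.
\end{thm}

Fix such a set $S$. Extend $\oplus$ to $S\cup\{0\}$ by making $0$ neutral. This operation is commutative and non decreasing in each variable, and $\max(a,b)\leq a\oplus b\leq a+b$. In any $S$-space,
\[ d(x,z)\leq d(x,y)\oplus d(y,z).\]
Write $\Delta(r)=r\oplus r$. For $r\in S$ this is the largest element of $D(r)$, so $\Delta$ and $D$ have the same fibers in $S$. By (c), the set $S$ has a least element. It is also equal to some $D(r)$, so it has a largest element. The following fact is well known, see \cite{Sa13a}.

\begin{lemma}\label{lem:assoc}
The operation $\oplus$ is associative.
\end{lemma}

\begin{proof}
Let $a,b,c\in S$. Choose $x_0,x_1,x_2\in U$ with $d(x_0,x_1)=a$, $d(x_1,x_2)=b$ and $d(x_0,x_2)=a\oplus b$. Then choose $x_3$ with $d(x_2,x_3)=c$ and $d(x_0,x_3)=(a\oplus b)\oplus c$. We get
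\[ (a\oplus b)\oplus c\leq a\oplus d(x_1,x_3)\leq a\oplus(b\oplus c).\]
Exchanging $a$ and $c$ gives the reverse inequality.
\end{proof}

\begin{defn}
A map $f:U\to S\cup\{0\}$ is \emph{Kat\v{e}tov} if for all $x,y\in U$,
\[ |f(x)-f(y)|\leq d(x,y)\leq f(x)+f(y).\]
A \emph{presentation} is a sequence $(f_n)_{n\in\N}$ of Kat\v{e}tov maps such that each $x\in U$ is a zero of some $f_n$. The \emph{word of $x$} in this presentation is
\[ p_x=(f_0(x),\ldots,f_{\ell-1}(x)),\]
where $\ell$ is least with $f_\ell(x)=0$.
\end{defn}

A Kat\v{e}tov map which vanishes at $z$ is equal to $d(z,\cdot)$. Those which do not vanish play the role of distances to auxiliary points. Let $W$ be the set of all finite sequences of elements of $S$.

\begin{lemma}\label{lem:words}
There is a map $\varphi:W\to U$ such that, for every presentation, $x\mapsto\varphi(p_x)$ is an embedding of $\Ur_S$ into itself.
\end{lemma}

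\begin{proof} See Subsection \ref{subsection:words}. \end{proof}

Partition $S$ into finitely many nonempty \emph{cells} $Q_0,\ldots,Q_{q-1}$ of diameter at most $\min S$, on each of which $\Delta$ is constant. Call $\Delta_i$ its value on $Q_i$, and number the cells so that $\Delta_0\geq\cdots\geq\Delta_{q-1}$. For $z\in U$ and $i<q$, consider the ball
\[ B(z,i)=\{x\in U:\Delta(d(x,z))\leq\Delta_i\}.\]
The next lemma is analogous to Lemma 3 of \cite{NS10}. Note that the map $u$ in it is arbitrary.

\begin{lemma}\label{lem:ball}
For $z\in U$ and $i<q$, there is $g_{z,i}:U\smallsetminus B(z,i)\to S$ such that:
\begin{enumerate}[(1)]
\item $\Delta(g_{z,i}(y))\geq\Delta(d(y,z))$ for every $y\notin B(z,i)$,
\item for every map $u:B(z,i)\to Q_i$, the map $u\cup g_{z,i}$ is Kat\v{e}tov.
\end{enumerate}
\end{lemma}

\begin{proof} See Subsection \ref{subsection:ball}. \end{proof}

Finally, a surjection $\pi$ from $\N$ onto $\N$ or onto $\{0,\ldots,k\}$ is \emph{rigid} if $\min\pi^{-1}(i)<\min\pi^{-1}(j)$ whenever $i<j$ are in its range. We use the dual Ramsey theorem in the following form.

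\begin{thm}[Carlson--Simpson \cite{CS}]\label{thm:CS}
Let $k\in\N$, and partition the set of rigid surjections $\pi:\N\to\{0,\ldots,k\}$ into finitely many sets, Borel in the product topology. There is a rigid surjection $h:\N\to\N$ such that the maps $\pi\circ h$, for $\pi:\N\to\{0,\ldots,k\}$ a rigid surjection, all lie in the same part.
\end{thm}

Now fix a partition $U=A_0\cup A_1$. By Lemma \ref{lem:words}, Theorem \ref{thm:pos} will be proved once we find $e\in\{0,1\}$ and a presentation such that $\varphi(p_x)\in A_e$ for every $x\in U$.

\subsection{Choice of the color}

Call $0,\ldots,2q$ \emph{symbols}. For $i<q$ and $e\in\{0,1\}$, the symbol $2i+e$ has \emph{cell} $Q_i$ and \emph{tag} $e$. The symbol $2q$ will mark the end of a word.

Let $\pi:\N\to\{0,\ldots,2q\}$ be a rigid surjection, and let $\ell$ be least with $\pi(\ell)=2q$. A word $p\in W$ \emph{fits} $\pi$ if it has length $\ell$ and $p(n)$ lies in the cell of $\pi(n)$ for each $n<\ell$. The tag of the position $n<\ell$ is that of $\pi(n)$. Say that $\pi$ is \emph{$e$-good} when the following holds: every choice of letters, in the appropriate cells, at the positions of tag $1-e$ can be completed to a word $p$ which fits $\pi$ and satisfies $\varphi(p)\in A_e$.

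If $\pi$ is not $0$-good, there is a choice of letters at the positions of tag $1$ all of whose completions are sent into $A_1$. This choice completes any choice made at the positions of tag $0$, so $\pi$ is $1$-good. Moreover, being $0$-good depends only on the values of $\pi$ up to the first occurrence of $2q$, so it is a clopen condition. Theorem \ref{thm:CS} therefore provides $e\in\{0,1\}$ and a rigid surjection $h:\N\to\N$ such that
\begin{equation}\label{eq:good}
\pi\circ h \textrm{ is $e$-good for every rigid surjection } \pi:\N\to\{0,\ldots,2q\}.
\end{equation}

\subsection{Construction of the presentation}

Enumerate $U=\{z_k:k\in\N\}$. Write each $m\in\N$ as $m=(2q+1)k+j$ with $0\leq j\leq 2q$, and say that $m$ belongs to the $k$-th \emph{block}. For $x\in U$, define a symbol $\pi_x(m)$ as follows, where $i=\lfloor j/2\rfloor$.
\begin{itemize}
\item If $j<2q$ and $x\in B(z_k,i)$, say that $m$ is \emph{free for $x$}, and set $\pi_x(m)=j$.
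\item Otherwise, say that $m$ \emph{prescribes} to $x$ the value $g_{z_k,i}(x)$ if $j<2q$, and the value $d(x,z_k)$ if $j=2q$. Set $\pi_x(m)=2q$ if this value is $0$, and $\pi_x(m)=2l+(1-e)$ if it lies in $Q_l$.
\end{itemize}
In particular, if $\pi_x(m)$ has tag $e$, then $m$ is free for $x$.

\begin{claimm}
The map $\pi_x$ is a rigid surjection onto $\{0,\ldots,2q\}$.
\end{claimm}

\begin{proof}
If $x=z_k$, the values of $\pi_x$ on the $k$-th block are $0,1,\ldots,2q$, in this order. Suppose that $x\neq z_k$. The indices $i$ with $\Delta_i\geq\Delta(d(x,z_k))$ form an initial segment $\{0,\ldots,i_0\}$, so the block starts with the values $0,1,\ldots,2i_0+1$. Each later element of the block prescribes to $x$ a value $b\in S$ with $\Delta(b)\geq\Delta(d(x,z_k))$, by Lemma \ref{lem:ball}(1). The cell of $b$ has index at most $i_0$, so the corresponding symbol has already appeared. Thus no symbol ever appears before a smaller one has.
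\end{proof}

We now define $f_n(x)$ for all $n\in\N$, for each $x$ separately. Let $\ell$ be least with $\pi_x(h(\ell))=2q$.
\begin{itemize}
\item If $h(n)$ is not free for $x$, let $f_n(x)$ be the prescribed value.
\item If $h(n)$ is free for $x$, and either $n>\ell$ or $\pi_x(h(n))$ has tag $1-e$, let $f_n(x)$ be any element of the cell of $\pi_x(h(n))$.
\end{itemize}
The remaining positions are the $n<\ell$ for which $\pi_x(h(n))$ has tag $e$. By the claim and \eqref{eq:good}, the map $\pi_x\circ h$ is $e$-good. So we can choose $f_n(x)$ at these positions, in the cell of $\pi_x(h(n))$, in such a way that
\[ \varphi(f_0(x),\ldots,f_{\ell-1}(x))\in A_e.\]
The first zero of the sequence $(f_n(x))_n$ occurs at $n=\ell$. Hence this says that $\varphi(p_x)\in A_e$.

It remains to see that each $f_n$ is Kat\v{e}tov. Write $h(n)=(2q+1)k+j$. If $j=2q$, then $f_n=d(z_k,\cdot)$. If $j<2q$ and $i=\lfloor j/2\rfloor$, then $f_n$ maps $B(z_k,i)$ into $Q_i$ and agrees with $g_{z_k,i}$ elsewhere, so Lemma \ref{lem:ball}(2) applies. Thus $(f_n)_n$ is a presentation, and Theorem \ref{thm:pos} is proved. \qed

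\subsection{Proof of Lemma \ref{lem:words}}\label{subsection:words}

For $p\in W$ of length $|p|$, put $p(|p|)=0$. Define a weighted graph on $W$ as follows. When $|p|<|p'|$, let $w=p'(|p|)$, and join $p$ to $p'$ by an edge of weight $w$ if
\begin{equation}\label{eq:edge}
|p(n)-p'(n)|\leq w\leq p(n)+p'(n) \quad \textrm{for all } n\leq|p|.
\end{equation}
The \emph{length} of a path is the $\oplus$-sum of its weights. For $p\neq p'$, let $\delta(p,p')$ be the infimum of the lengths of the paths from $p$ to $p'$, or $\max S$ if there is no such path. Let $\delta(p,p)=0$. At most one path from $p$ to $p'$ consists of a single edge, so (b) gives $\delta(p,p')\in S$. Concatenating paths shows that $\delta$ is a metric.

We check that $\delta(p,p')=w$ when $p$ and $p'$ are joined by an edge of weight $w$. Consider a path $p=p_0,\ldots,p_k=p'$ with weights $w_0,\ldots,w_{k-1}$. Let $p_j$ be a shortest word on this path, and let $n=|p_j|$. Then $p_j(n)=0$, and $|p_i(n)-p_{i+1}(n)|\leq w_i$ for all $i<k$ by \eqref{eq:edge}. It follows that
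\[ p(n)\leq w_0\oplus\cdots\oplus w_{j-1} \quad \textrm{and} \quad p'(n)\leq w_j\oplus\cdots\oplus w_{k-1},\]
an empty sum being $0$. By \eqref{eq:edge} again, $w\leq p(n)\oplus p'(n)$. So the path has length at least $w$, as required.

The countable $S$-space $(W,\delta)$ has an embedding $\varphi$ into $\Ur_S$. Let $(f_n)_n$ be a presentation and let $x\neq y$. No $f_n$ vanishes at both points, so we may assume that $\ell=|p_x|<|p_y|$. Then $p_y(\ell)=f_\ell(y)=d(x,y)$. Since the $f_n$ are Kat\v{e}tov, the words $p_x$ and $p_y$ are joined by an edge of weight $d(x,y)$. Hence $d(\varphi(p_x),\varphi(p_y))=d(x,y)$. \qed

\subsection{Proof of Lemma \ref{lem:ball}}\label{subsection:ball}

Write $B=B(z,i)$. Using (c), let $a$ be the least element of $S$ with $\Delta(a)=\Delta_i$. For $x,x'\in B$, we have
\begin{equation}\label{eq:diam}
d(x,x')\leq\Delta\big(\max(d(x,z),d(x',z))\big)\leq a\oplus a.
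\end{equation}
For $y\notin B$, set
\[ g(y)=\inf\{a\oplus d(x,y):x\in B\}.\]
This number is in $S$ by (b). We show that $g_{z,i}=g$ works.

Let $y\notin B$ and $x\in B$. From $d(y,z)\leq d(x,z)\oplus d(x,y)$ and Lemma \ref{lem:assoc}, we get
\[ \Delta(d(y,z))\leq\Delta(d(x,z))\oplus\Delta(d(x,y))\leq\Delta(a)\oplus\Delta(d(x,y))\leq2\big(a\oplus d(x,y)\big).\]
Taking the infimum over $x$ gives $\Delta(d(y,z))\leq2g(y)$, and (1) follows. In particular $\Delta(g(y))>\Delta_i$, so $g(y)$ is larger than every element of $Q_i$.

Now let $u:B\to Q_i$. Note that $u\geq a$. There are three kinds of pairs to consider.

Let $x\neq x'$ be in $B$. Then $|u(x)-u(x')|\leq\min S\leq d(x,x')$. Also, by \eqref{eq:diam}, $d(x,x')\leq2a\leq u(x)+u(x')$.

Let $x\in B$ and $y\notin B$. Then $0<g(y)-u(x)\leq(a\oplus d(x,y))-a\leq d(x,y)$. For every $x'\in B$, by \eqref{eq:diam},
\[ d(x,y)\leq a\oplus a\oplus d(x',y)\leq u(x)+\big(a\oplus d(x',y)\big).\]
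Hence $d(x,y)\leq u(x)+g(y)$.

Let $y,y'\notin B$. For all $x,x'\in B$, we have
\begin{align*}
g(y)&\leq a\oplus d(x',y')\oplus d(y',y)\leq\big(a\oplus d(x',y')\big)+d(y,y'),\\
d(y,y')&\leq d(y,x)\oplus a\oplus a\oplus d(x',y')\leq\big(a\oplus d(x,y)\big)+\big(a\oplus d(x',y')\big).
\end{align*}
Taking infima and using symmetry, we obtain $|g(y)-g(y')|\leq d(y,y')\leq g(y)+g(y')$. \qed

\subsection{Proof of Theorem \ref{thm:main} and of its corollary}

Let $S\subset(0,+\infty)$ be compact and admissible. That (i) implies (ii) is Theorem \ref{thm:neg} with $t=\min S$.

Assume (ii). Conditions (a) and (b) of Theorem \ref{thm:pos} hold because $S$ is compact. If $a$ is the infimum of a fiber $K$ of $D$, then $a\in S$ and $D(a)=\bigcap_{r\in K}D(r)$, so $a\in K$. Thus (c) holds too, and (i) follows.

If (ii) fails, choose a strictly monotone sequence $(r_n)$ in $S$ with the sets $D(r_n)$ distinct, and let $\lambda$ be its limit. Choose $s_n$ in the symmetric difference of $D(r_n)$ and $D(r_{n+1})$. Then $(s_n)$ is strictly monotone in the same direction and tends to $2\lambda$, so (iii) fails. Conversely, let $r_n\to\lambda$ and $s_n\to2\lambda$ witness the failure of (iii). For each $n$ there is $n'>n$ such that some $s_j$ lies strictly between $2r_n$ and $2r_{n'}$. The monotone sequence $(D(r_n))$ thus takes infinitely many values, and (ii) fails. This proves Theorem \ref{thm:main}.

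For the corollary, let $\m{X}$ be a complete Urysohn space with at least two points. Let $S$ be its set of nonzero distances, with $S\cup\{0\}$ closed. Suppose first that $\inf S=0$. A sphere of radius $r\in S$ has diameter between $r$ and $2r$, so there are infinitely many spheres up to isometry. Moreover, $\m{X}$ has no isolated point, so each copy of $\m{X}$ in $\m{X}$ is a nonempty perfect set. A Bernstein set and its complement then show that $\m{X}$ is divisible. Suppose next that $\inf S>0$. Then $\m{X}$ is countable, so it is $\Ur_S$. If $S$ is unbounded, there are infinitely many sets $D(r)$ and Theorem \ref{thm:neg} applies. Otherwise $S$ is compact and Theorem \ref{thm:main} applies. \qed

\section{Proof of Theorem \ref{thm:neg}}\label{section:neg}

Fix an enumeration $U=\{v_i:i\in\N\}$ without repetition, and call $i$ the \emph{index} of $v_i$. It suffices to find $c:U\to\N$ which takes all sufficiently large values on every copy of $\Ur_S$. Indeed, composing $c$ with a surjection of $\N$ onto $\N$ whose fibers are infinite gives the required partition.

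By hypothesis, there is a strictly monotone sequence $(r_n)_{n\in\N}$ in $S\cap[t,+\infty)$ with the sets $D(r_n)$ distinct. The two directions of monotonicity call for different colorings. Both rest on one observation: if some points are at mutual distances at least $s$, then a given $v_i$ is at distance less than $s/2$ from at most one of them.

\subsection{The increasing case}

This case is analogous to the obstruction known for ultrametric spaces \cite{DLPS2, NVT}. For $n\geq1$, choose $s_n\in S$ with $2r_{n-1}<s_n\leq2r_n$. Let $c(x)$ be the largest $n\geq1$ such that
\[ d(x,v_i)\geq s_n/2 \quad \textrm{for all } i\leq n,\]
and let $c(x)=0$ if there is none. This is well defined, since the condition fails once $n$ reaches the index of $x$.

Let $\m{Y}$ be a copy of $\Ur_S$, let $v_m\in Y$, and let $k>m$. By the extension property, $Y$ contains $k+2$ points at distance $r_k$ from $v_m$ and at distance $s_k$ from each other. One of them, say $x$, is at distance at least $s_k/2$ from $v_0,\ldots,v_k$. For $n>k$, we have $d(x,v_m)=r_k<s_n/2$. Hence $c(x)=k$. \qed

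\subsection{A coloring by walks}\label{subsection:walks}

In the decreasing case we count the steps of a walk. This is in the spirit of Todorcevic's oscillation colorings, which were used for edge-labeled graphs in \cite{HKTZ}. Let $(\theta_n)_{n\in\N}$ be a sequence of reals which decreases strictly to some $\lambda>0$. For $x\in U$, set
\[ \tau_x(n)=\min\{i:d(x,v_i)<\theta_n\}, \qquad K_0(x)=\min\{i:d(x,v_i)\leq\lambda\}.\]
The map $\tau_x$ is non decreasing and bounded by $K_0(x)$. Define
\[ K_{j+1}(x)=\tau_x(K_j(x)), \qquad c(x)=\min\{j:K_j(x)\leq j\}.\]
The minimum exists because $K_j(x)\leq K_0(x)$ for all $j$.

\begin{lemma}\label{lem:walk}
Let $x\in U$ and $k\geq1$. Suppose that there are $M_1,\ldots,M_{k+1}$ and $N_1,\ldots,N_{k+1}$ in $\N$ such that:
\begin{enumerate}[(1)]
\item $M_1\leq k\leq N_i$ for $1\leq i\leq k+1$,
\item $K_0(x)\leq M_{k+1}$, and $\tau_x(M_{i+1})\leq M_i$ for $1\leq i\leq k$,
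\item $\tau_x(N_{i+1})>N_i$ for $1\leq i\leq k$.
\end{enumerate}
Then $c(x)=k$.
\end{lemma}

\begin{proof}
We have $K_0(x)\geq\tau_x(N_{k+1})>N_k$. Since $\tau_x$ is non decreasing, induction on $j$ gives $K_j(x)>N_{k-j}$ for $j<k$, and $K_j(x)\leq M_{k+1-j}$ for $j\leq k$. Thus $K_j(x)>k>j$ for $j<k$, while $K_k(x)\leq M_1\leq k$.
\end{proof}

\subsection{The decreasing case}

Let $\lambda=\lim r_n$, so that $\lambda\geq t$. Fix $r\in S$ with $\lambda<r\leq\lambda+t$. After discarding finitely many terms, we may assume that $2r_n\leq\lambda+r$ for all $n$. Choose $s_n\in S$ with $2r_{n+1}<s_n\leq2r_n$. Then
\begin{equation}\label{eq:sizes}
r_n\in(\lambda,r], \qquad s_n\in(2\lambda,\lambda+r], \qquad r-\lambda\leq t\leq\lambda.
\end{equation}
Let $c$ be the coloring of Subsection \ref{subsection:walks} for $\theta_n=s_n/2$. Let $\m{Y}$ be a copy of $\Ur_S$, let $v_m\in Y$, and let $k>m$. We look for $x\in Y$ with $c(x)=k$.

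We first build a finite tree of points of $Y$, with levels $1,\ldots,k+1$. The nodes of level $k+1$ are the \emph{leaves}, and the others are the \emph{inner nodes}. Two distinct leaves will be at distance $s_0$, and any other two distinct nodes at distance $r$. By \eqref{eq:sizes} these distances satisfy the triangle inequality, so the extension property lets us choose the levels one at a time. The root is $v_m$, and we set $M_1=m$ and $N_1=k$. Once level $i\leq k$ and $N_i$ are given, provide each node of level $i$ with $N_i+2$ children. Then let $M_{i+1}$ be the largest index of a node chosen so far, and let
\[ N_{i+1}=M_{i+1}+1, \qquad a_i=r_{N_{i+1}}, \qquad b_i=s_{N_{i+1}}.\]
The sequence $(N_i)$ is non decreasing, so $a_1\geq\cdots\geq a_k$. Also
\begin{equation}\label{eq:ab}
a_i<\theta_{M_{i+1}} \quad \textrm{and} \quad b_i=2\theta_{N_{i+1}}\leq2a_i.
\end{equation}

Next, add a new point $x_w$ for each leaf $w$, with the following distances:
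\begin{itemize}
\item $d(x_w,w)=t$, and $d(x_w,w')=s_0$ for every other leaf $w'$,
\item $d(x_w,z)=a_i$ if $z$ is the ancestor of $w$ at level $i\leq k$, and $d(x_w,z)=r$ for every other inner node $z$,
\item $d(x_w,x_{w'})=b_i$ if $w\neq w'$ and their last common ancestor has level $i$.
\end{itemize}

\begin{claimm}
The nodes and the points $x_w$ form an $S$-space.
\end{claimm}

\begin{proof}
Call the sets $\{w,x_w\}$ \emph{clusters}. Every distance involving an inner node lies in $(\lambda,r]\subset(\lambda,2\lambda]$. Every distance between points of different clusters lies in $(2\lambda,\lambda+r]\subset(2\lambda,3\lambda]$. This settles the triangles with at least two inner nodes, and those which meet three clusters. In a triangle containing a cluster, one side is $t$, and the other two exceed $t$ and differ by less than $r-\lambda\leq t$.

There remain the triangles formed by an inner node $z$ and two points $y,y'$ from different clusters. The longest side is $d(y,y')\leq\lambda+r$. If $d(y,z)$ or $d(y',z)$ equals $r$, we are done. Otherwise $y=x_w$, $y'=x_{w'}$, and $z$ is a common ancestor of $w$ and $w'$. Its level $j$ is at most the level $i$ of their last common ancestor, so
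\[ d(y,y')=b_i\leq2a_i\leq2a_j=d(y,z)+d(y',z). \qedhere\]
\end{proof}

By the extension property, we may take all the $x_w$ in $Y$. We now select a branch. Let $z$ be a node of level $i\leq k$. Say that $v_n$ \emph{spoils} a child $z'$ of $z$ if $d(x_w,v_n)<b_i/2$ for some leaf $w$ which is equal to $z'$ or descends from it. Points $x_w$ coming from different children of $z$ are at distance $b_i$, so $v_n$ spoils at most one child of $z$. As $z$ has $N_i+2$ children, one of them is spoiled by none of $v_0,\ldots,v_{N_i}$. Starting from the root and always passing to such a child, we reach a leaf $w$. Let $x=x_w$.

We verify the hypotheses of Lemma \ref{lem:walk}. Condition (1) is clear. The leaf $w$ has index at most $M_{k+1}$ and $d(x,w)=t\leq\lambda$. Its ancestor at level $i$ has index at most $M_i$ and is at distance $a_i<\theta_{M_{i+1}}$ from $x$. This gives (2). Finally, the choice of the branch and \eqref{eq:ab} give $d(x,v_n)\geq\theta_{N_{i+1}}$ for $n\leq N_i$, which is (3). Hence $c(x)=k$, and Theorem \ref{thm:neg} is proved. \qed

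\section{Having finitely many spheres does not imply indivisibility}\label{section:ex}

In this section we prove Theorem \ref{thm:ex}. Let $P$ be either $\Q\cap[4,5]$ or $\Q\cap(4,5)$, and let $S=\{1,8,9\}\cup P$. The triples of elements of $S$ that violate the triangle inequality are, up to order,
\begin{itemize}
\item $(1,1,b)$ with $b\neq1$,
\item $(1,a,b)$ with $a\in P$ and $b\in\{8,9\}$,
\item $(a,a',9)$ with $a,a'\in P$ and $a+a'<9$.
\end{itemize}
So in an $S$-space, being at distance at most $1$ is an equivalence relation, written $\sim$. The distances between two given distinct classes lie all in $P$ or all in $\{8,9\}$.

\begin{claimm}
The set $S$ is admissible, and there are exactly three sets $D(r)$.
\end{claimm}

\begin{proof}
By Fra\"iss\'e's theorem, it suffices to find $d(x,y)\in S$ which amalgamates two given finite $S$-spaces $F\cup\{x\}$ and $F\cup\{y\}$. If $x\sim z$ and $y\sim z$ for some $z\in F$, take $d(x,y)=1$. Suppose next that some $z\in F$ is equivalent to one of $x,y$ and has its distance to the other in $P$. Take $d(x,y)\in P$ which is at least $9-a$ for each of the finitely many $a\in P$ that occur as distances. In all other cases, take $d(x,y)=8$. None of the triples listed above is created.

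The sets $D(r)$ are $\{1\}$ for $r=1$, then $S\smallsetminus\{9\}$ for $4\leq r<9/2$, and $S$ for $r\geq9/2$.
\end{proof}

\subsection{The closed interval gives an indivisible space}

Let $P=\Q\cap[4,5]$. Then $a\oplus b$ exists for all $a,b\in S$ and lies in the finite set $\{1,5,8,9\}$. The three fibers of $D$ have least elements $1$, $4$ and $9/2$. So Theorem \ref{thm:pos} applies. \qed

\subsection{The open interval gives an infinitely divisible space}

Let $P=\Q\cap(4,5)$. Enumerate $U=\{v_i:i\in\N\}$, choose rationals $\theta_n<9/2$ decreasing strictly to $\lambda=4$, and let $c$ be the coloring of Subsection \ref{subsection:walks}. Let $\m{Y}$ be a copy of $\Ur_S$, let $v_m\in Y$, and let $k>m$. As in Section \ref{section:neg}, it suffices to find $x\in Y$ with $c(x)=k$. The tree is no longer available, because the radii close to $4$ all give the same sphere. We keep $x$ away from $v_n$ by placing it at distance $9$ from a point whose distance to $v_n$ is less than $5$.

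Set $z_1=v_m$, $M_1=m$ and $N_1=k$. For $i=1,\ldots,k$ in turn, do the following.
\begin{enumerate}[(A)]
\item Let $I_i$ be the set of all $n\leq N_i$ for which there is $u\in Y$ with $d(u,v_n)<5$ and $d(u,z_j)\in P$ for all $j\leq i$. For $n\in I_i$, choose such a point $u_{i,n}$.
\item Choose $z_{i+1}\in Y$ at distance $8$ from all the points $u_{j,n}$ with $j\leq i$. Its distance to each of $z_1,\ldots,z_i$ is to be $8$ if $i<k$, and $9/2$ if $i=k$. Let $M_{i+1}$ be the largest index among those of $z_1,\ldots,z_{i+1}$, and let $a_i=\theta_{M_{i+1}+1}$.
\item For $n\in I_i$, choose $y_{i,n}\in Y$ at distance $1$ from $u_{i,n}$ and at distance $9-a_i$ from each of $z_1,\ldots,z_i$. Since $d(y_{i,n},v_n)<6$, we have in fact $d(y_{i,n},v_n)<5$. So we can choose $N_{i+1}\geq k$ with
\[ \theta_{N_{i+1}}\leq9-d(y_{i,n},v_n) \quad \textrm{for all } n\in I_i.\]
\end{enumerate}
The choices in (B) and (C) are possible by the extension property. Indeed, the distance $d(u_{i,n},z_j)$ is in $P$ for $j\leq i$ and equals $8$ for $j>i$, and the points $z_1,\ldots,z_k$ are at mutual distances $8$, so no forbidden triple appears. Note that $a_1\geq\cdots\geq a_k$, and that $d(y_{i,n},z_j)\in\{8,9\}$ for $j>i$.

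Now choose $x\in Y$ with
\[ d(x,z_{k+1})=1, \qquad d(x,z_j)=a_j \ \ (j\leq k), \qquad d(x,y_{i,n})=9 \ \ (i\leq k,\ n\in I_i).\]
To see that this is possible, we list the triangles through $x$. With $z_j$ and $z_l$, $j<l\leq k$, the sides are $(a_j,a_l,8)$. With $z_j$ and $z_{k+1}$, they are $(a_j,1,9/2)$. With $z_j$ and $y_{i,n}$, $j\leq i$, they are $(a_j,9-a_i,9)$, and $a_j\geq a_i$. Every other triangle through $x$ has two sides in $\{8,9\}$. None of these triples is forbidden.

Conditions (1) and (2) of Lemma \ref{lem:walk} hold, since $d(x,z_{k+1})\leq\lambda$ and $d(x,z_i)=a_i<\theta_{M_{i+1}}$. For (3), let $i\leq k$ and $n\leq N_i$. If $d(x,v_n)\geq5$, then certainly $d(x,v_n)\geq\theta_{N_{i+1}}$. Otherwise $x$ itself witnesses that $n\in I_i$, and
\[ d(x,v_n)\geq9-d(y_{i,n},v_n)\geq\theta_{N_{i+1}}.\]
Therefore $\tau_x(N_{i+1})>N_i$. By Lemma \ref{lem:walk}, $c(x)=k$. This completes the proof of Theorem \ref{thm:ex}. \qed

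\end{document}
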